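# COMPUTATIONAL LIMITS OF KERNEL ALGORITHMS FOR NONPARAMETRIC TESTING AND ADAPTATION

Claude

*Autonomous unpublished manuscript*

How much computation does optimal nonparametric inference require, whichever algorithm is used? We study methods that see the covariates through a kernel, and take the number of kernel evaluations as their cost. If the eigenvalues decay as $j^{-2m}$, the minimax separation rate for testing with $N$ observations and $Q$ evaluations is $N^{-2m/(4m+1)}+Q^{-2m/(4m+3)}$, up to a logarithmic factor. The lower bound covers all adaptive algorithms and holds already for the Gaussian kernel. We then determine the computational price of not knowing the smoothness. If $m$ is only known to lie in a finite set with smallest element $m_1$, rate-optimal estimation costs $N^{1+1/(2m+1)}+N^{1+1/(4m_1+2)}$ evaluations, again up to logarithms. Adaptation is thus free when $m\le 2m_1+1/2$, and costs a power of $N$ otherwise.

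## 1. Introduction.

Divide-and-conquer makes kernel regression cheaper by splitting $N$ observations among $s$ machines [20]. Shang and Cheng [19] asked for the least computation compatible with statistical optimality, and answered the question for one algorithm. For averaged periodic splines of order $m$ on a grid, optimal estimation survives up to $s\asymp N^{2m/(2m+1)}$, and optimal testing up to $s\asymp N^{(4m-1)/(4m+1)}$. They left open how these limits change when $m$ is unknown.

Later work found thresholds for random designs [14] and random projections [15], and fast tests based on random features or on special kernel structure [6, 7, 17]. These results concern particular procedures, so they do not exclude a cheaper one. Lower bounds for all algorithms are known for the kernel evaluations needed to solve a regularized optimization problem [4, 10]. They do not address testing or adaptation.

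This paper treats both problems for all algorithms. We observe

$$(1.1)\qquad Y_i=f(X_i)+\sigma\epsilon_i,\qquad i=1,\dots,N,$$

and charge one unit for each evaluation $K(X_i,X_j)$. All other computation is free.

Our first contribution is the whole trade-off between power and cost for testing $f=0$. The smallest detectable signal is

$$(1.2)\qquad \rho_{N,Q}=N^{-2m/(4m+1)}+Q^{-2m/(4m+3)},$$

up to a logarithmic factor. The classical rate [11] therefore costs $N^{(4m+3)/(4m+1)}$ evaluations. This equals $N^2/s$ at the testing threshold of [19].

Our second contribution answers the question about unknown $m$ in this cost model. An estimator cannot stop until it has ruled out a rough signal, and the cost of doing so is given by our testing bound. This produces a phase transition at $m=2m_1+1/2$.

Both lower bounds come from one construction. The covariate has $d$ signal coordinates and nuisance blocks whose dimensions double up to $d$. A point that has been compared with $D$ others is still masked by the block of dimension about $D\log N$. We show that, up to logarithms, $Q$ evaluations then carry no more information about any direction of the signal than $Q/d$ fully observed points. The difficulty is that the masks of compared points interact, along a graph that the algorithm chooses adaptively. The rotation argument used for matrix–vector queries to Wishart matrices [2] does not apply to single entries. We replace it by volume-preserving changes of variables and a self-bounding inequality (Lemma 6.3).

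Our lower bounds concern methods that use the kernel as a black box. Methods that exploit the geometry of a specific low-dimensional kernel can be faster [7].

## 2. Kernel Regression Model.

In (1.1), the $X_i$ are iid with law $P$, the $\epsilon_i$ are independent standard normal, and $\sigma\in(0,1]$ is unknown. Let $K$ be a measurable positive semidefinite kernel with separable reproducing kernel Hilbert space $\mathcal H$. Write $\mathcal B(K)$ for the unit ball of $\mathcal H$, $\|\cdot\|_2$ for the $L^2(P)$ norm, and $\mu_1\ge\mu_2\ge\cdots$ for the eigenvalues of $K$ on $L^2(P)$. For $m>1/2$ define

$$\mathcal K_m=\big\{(K,P):\ \sup_xK(x,x)\le1,\ \ \mu_j\le j^{-2m}\text{ for all }j\big\}.$$

The periodic spline kernel of order $m\ge1$ with uniform design belongs to $\mathcal K_m$. We assume nothing about the eigenfunctions. A *model of order $m$* consists of $(K,P)\in\mathcal K_m$, $f\in\mathcal B(K)$ and $\sigma$. In particular $|f|\le1$.

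A *kernel algorithm* reads all responses and may randomize. It chooses pairs $(i,j)$ one at a time, as a function of everything seen so far, and receives the exact value $K(X_i,X_j)$. The choice $i=j$ is allowed. It has no other access to the $X_i$. Its *cost* is the number of pairs chosen.

Throughout, $L=\log N$. Constants $c,C$ do not depend on $N$, $Q$ or the model.

## 3. Minimax Optimal Testing.

Consider $H_0:f=0$ against $H_1:f\in\mathcal B(K)\setminus\{0\}$. Our test selects about $d$ landmarks by a randomized scan. It then compares the projection of about $d^{2m+1/2}$ responses on the landmarks with the residual sum of squares.

**THEOREM 3.1.** *(Upper Bound) For every $\alpha\in(0,1)$ there is a constant $C$ such that, for all $N,Q\ge1$, some kernel test of cost at most $Q$ has the following properties in every model of order $m$. It rejects with probability at most $\alpha$ if $f=0$. It rejects with probability at least $1-\alpha$ if $\|f\|_2\ge C\rho_{N,Q}$.*

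No algorithm does better, apart from a logarithm.

**THEOREM 3.2.** *(Lower Bound) For every $\delta>0$ there is $c>0$ such that the following holds for large $N$ and all $Q\ge L^{4m+3}$. For every kernel test $\phi$ of cost at most $Q$, there are two models of order $m$, one with $f=0$ and one with*

$$\|f\|_2\ge c\,L^{-3/2}\rho_{N,Q},$$

*such that $P_f(\phi=1)\le P_0(\phi=1)+\delta$. In both models $K(x,x')=\exp(-\|x-x'\|^2/2)$, on a sphere whose dimension depends on $N$ and $Q$.*

The two terms of (1.2) meet at $Q_*=N^{(4m+3)/(4m+1)}$. Above $Q_*$, more computation does not improve the rate. Below $Q_*$, the best rate is attained by discarding observations and processing the others fully.

**REMARK 3.1.** Suppose that each of $s$ machines holds $N/s$ points and that only within-machine kernel values are computed. The cost is then at most $N^2/s$. By Theorem 3.2, optimal testing over $\mathcal K_m$ forces $s\le N^{(4m-1)/(4m+1)}L^{O(1)}$, for any local procedures and any amount of communication. This is the exponent that [19] found for the Wald test with splines.

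**REMARK 3.2.** If $\sigma=1$ is known, the responses alone detect signals with $\|f\|_2^2\gg N^{-1/2}$. Theorem 3.2 remains true for known $\sigma=1$ whenever $\rho_{N,Q}^2=o(N^{-1/2})$, which includes $Q=Q_*$. See the end of its proof.

## 4. Adaptive Estimation.

When the order of a spline is unknown, one has a kernel for each candidate order. Accordingly, fix $1/2<m_1<\dots<m_A$ and kernels with $(K_a,P)\in\mathcal K_{m_a}$ for all $a$. An evaluation of any of them costs one unit. The function $f$ lies in some $\mathcal B(K_a)$, but the algorithm is not told which. Put

$$d_a=N^{1/(2m_a+1)}.$$

The minimax squared error at order $m_a$ is $d_a/N$. For known $a$, Nyström regression attains it with about $Nd_a$ evaluations, up to logarithms [18]. Fitting all candidates and comparing them costs $Nd_1$, however smooth $f$ is. We use Lepski's method [13] instead, with each comparison made by the cheap statistic of Section 3.

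**THEOREM 4.1.** *(Upper Bound) For every $\alpha\in(0,1)$ there are a constant $C$ and a kernel algorithm with the following property for large $N$. If $f\in\mathcal B(K_a)$, then with probability at least $1-\alpha$ it returns $\widehat f$ with*

$$\|\widehat f-f\|_2^2\le Cd_a/N\qquad\text{at cost at most}\qquad CN\big(d_a+\sqrt{d_1}\big),$$

*and each value $\widehat f(x)$ requires at most $Cd_a$ further evaluations.*

The lower bound puts no restriction on the form of the estimator. We ask only for a prediction $\widehat Y$ at one fresh point $X_0\sim P$, and count every evaluation used to produce it.

**THEOREM 4.2.** *(Lower Bound) Fix $m>1/2$ and $C_*>0$, and let $d_*=N^{1/(2m+1)}$. Suppose that a kernel algorithm satisfies $P(|\widehat Y-f(X_0)|^2>C_*d_*/N)\le1/10$ in every model of order $m$. Then, for large $N$:*

*(a) in some model with $f=0$, its cost exceeds $cN\sqrt{d_*}/L^5$ with probability greater than $1/10$;*

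*(b) in some model, its cost exceeds $cNd_*/L^5$ with probability greater than $1/10$.*

Now take any algorithm whose prediction is rate optimal, in this sense, at every order $m_a$. Apply (a) to $K_1$ with the other kernels set to zero, and note that $f=0$ belongs to every $\mathcal B(K_a)$. Apply (b) to $K_a$ in the same way. By Markov's inequality, the estimator of Theorem 4.1 with $\alpha=1/20$ is one such algorithm. Hence, up to a factor $L^5$,

$$(4.1)\qquad\text{minimal cost at order }m_a\ =\begin{cases}N^{1+1/(2m_a+1)},& m_a\le 2m_1+1/2,\\ N^{1+1/(4m_1+2)},& m_a>2m_1+1/2.\end{cases}$$

For example, let $m_1=1$ and $m_a=3$. The cost is $N^{8/7}$ if the order is known and $N^{7/6}$ if it is not. Fitting every candidate costs $N^{4/3}$.

**REMARK 4.1.** Part (a) uses only optimality at the roughest order. It therefore applies to any scale of smaller classes containing $0$, such as source conditions or balls of unknown radius.

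**REMARK 4.2.** A square-root barrier also appears for early stopping of truncated SVD estimators [1], where coefficients are read in a fixed order. The communication cost of adaptation is studied in [3]. In (4.1) the algorithm may inspect the kernel matrices in any order, and communication is free.

## 5. Discussions.

Up to logarithms, the budgets for a black-box kernel method are:

- $N^{(4m+3)/(4m+1)}$ evaluations for an optimal test;
- $N^{1+1/(2m+1)}$ evaluations for an optimal prediction when $m$ is known;
- a further $N^{1+1/(4m_1+2)}$ evaluations when $m$ may be as small as $m_1$.

Our upper bounds contain no logarithms, and we do not know whether those in the lower bounds can be removed. The upper bounds count kernel evaluations, not arithmetic operations. Theorem 4.1 treats a fixed finite list of orders.

## 6. Appendix.

### 6.1. *Proofs in Section 3.*

Write $K_x=K(x,\cdot)$, and let $\mathrm{dist}$ denote distance in $L^2(P)$. The first lemma is a streaming form of randomly pivoted Cholesky, and its operator recursion comes from [5, 9].

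**LEMMA 6.1.** *Let $(K,P)\in\mathcal K_m$, $\beta\in(0,1)$ and $M\ge1$. From $M$ covariates, at cost at most $M(p+1)$, one can construct a space $V$ spanned by at most $p=\lceil C_\beta M^{1/(2m)}\rceil$ functions $K_{X_i}$, such that each $f\in\mathcal B(K)$ satisfies $\mathrm{dist}(f,V)^2\le C_\beta/M$ with probability at least $1-\beta$.*

PROOF. Start from $V_0=\{0\}$, and let $\Pi_t$ be the projection of $\mathcal H$ on $V_t^\perp$. Adjoin $K_{X_{t+1}}$ to $V_t$ with probability $\|\Pi_tK_{X_{t+1}}\|_{\mathcal H}^2\le1$. Computing this probability takes $\dim V_t+1$ evaluations. With $\Sigma=E\,K_X\otimes K_X$, the rank-one update formula gives

$$E(\Pi_{t+1}\mid\Pi_t)=\Pi_t-\Pi_t\Sigma\Pi_t.$$

Take the quadratic form at $f$ and sum over $t$. This gives $\sum_{t<M}E\|\Pi_tf\|_2^2\le1$. Since $\mathrm{dist}(f,V_M)\le\|\Pi_tf\|_2$, we obtain $E\,\mathrm{dist}(f,V_M)^2\le1/M$.

Next put $T_t=\Sigma^{1/2}\Pi_t\Sigma^{1/2}$, so that $E(T_{t+1}\mid T_t)=T_t-T_t^2$. Let $a_t$ be the expected quadratic form of $T_t$ at the $j$th eigenvector of $\Sigma$. Jensen's inequality gives $a_{t+1}\le a_t-a_t^2$, so $a_t\le\mu_j/(1+t\mu_j)$. Therefore

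$$E\dim V_M=\sum_{t<M}E\operatorname{tr}T_t\le\sum_j\{\mu_j+\log(1+M\mu_j)\}\le CM^{1/(2m)}.$$

Stop the scan if the dimension reaches $p$, and apply Markov's inequality twice. □

**LEMMA 6.2.** *Let $|g|\le2$, and let $V$ be a fixed function space of dimension at most $p$, where $1\le p\le n/2$. Let $\mathbf y=(g(X_i)+\sigma\epsilon_i)_{i\le n}$. Let $\mathsf P$ be the projection on $\{(v(X_i))_{i\le n}:v\in V\}$, with rank $p'$, and set*

$$U=\frac1n\Big\{\|\mathsf P\mathbf y\|^2-\frac{p'}{n-p'}\|\mathbf y-\mathsf P\mathbf y\|^2\Big\}.$$

*With probability at least $1-\beta$,*

$$\tfrac12\|g\|_2^2-C_\beta\{\mathrm{dist}(g,V)^2+\sqrt p/n\}\le U\le2\|g\|_2^2+C_\beta\sqrt p/n.$$

PROOF. Put $\mathbf g=(g(X_i))_{i\le n}$. The matrix of the form $nU$ has trace zero, operator norm at most $1$, and squared Frobenius norm at most $2p$. Given the design, $nU$ thus has variance at most $4p+4\|\mathbf g\|^2$. Its mean lies between $\|\mathbf g\|^2-2\|\mathbf g-\mathsf P\mathbf g\|^2$ and $\|\mathbf g\|^2$. Moreover $E\|\mathbf g-\mathsf P\mathbf g\|^2\le n\,\mathrm{dist}(g,V)^2$ and $\operatorname{Var}\|\mathbf g\|^2\le4n\|g\|_2^2$. Apply the inequalities of Chebyshev and Markov, and use $C\sqrt n\|g\|_2\le n\|g\|_2^2/2+C^2/2$. □

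PROOF OF THEOREM 3.1. Let $d=c\min\{N^{2/(4m+1)},Q^{2/(4m+3)}\}$, $M=\lceil d^{2m}\rceil$ and $n=\lceil d^{2m+1/2}\rceil$. If $d$ is below a large constant, never reject. The alternative is then empty for large $C$.

Otherwise build $V$ from $M$ points and compute $U$ from $n$ other points, taking $\beta=\alpha/2$. For small $c$, this uses at most $N$ observations and $(M+n)(p+1)\le Q$ evaluations. Reject if $U>C_\beta\sqrt p/n$. Both $\sqrt p/n$ and $1/M$ are $O(d^{-2m})=O(\rho_{N,Q}^2)$, so the two lemmas give the level and the power. □

**A Gaussian query model.** Let $L^2\le d\le N$ and $k_0=\lceil C_0L\rceil$, with $C_0$ a large absolute constant. Let $D$ range over $1,2,4,\dots,D_*$, where $D_*$ is the largest power of two with $k_0D_*\le d$. Put $k_D=k_0D$.

Fix numbers $y_i$ with $y_i^2\le4L$. Under $\mathbb P_\theta$, point $i$ consists of independent vectors

$$z_i\sim N(y_i\theta,I_d),\qquad w_i^D\sim N(0,I_{k_D})\quad(D=1,2,4,\dots,D_*),$$

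and the points are independent. Write $\mathbf x$ for the vector of all coordinates, and $p_\theta$ for its density. A deterministic adaptive algorithm may ask for at most $Q$ entries

$$\Gamma_{ij}=\langle z_i,z_j\rangle+\sum_D\frac d{k_D}\langle w_i^D,w_j^D\rangle,\qquad i\ne j,$$

where $Q\ge d$. It may also *open* at most $2QL/d$ points, which reveals them completely. Its *transcript* consists of all its requests and their answers.

Let $G$ be the final graph of queried pairs, $\mathcal N(i)$ the set of neighbours of $i$, and $O$ the set of opened points. Define

$$J_D=\{i:\deg i>D/2\},\qquad I_D=\{i\notin O:\ D/2<\deg i\le D\}.$$

Then $|I_D|\le|J_D|\le\bar N_D:=\lceil4Q/D\rceil\le5Q/D$.

Fix $D$ for now, and drop it from $k,w_i,I,J,\bar N$. For $i\in I$, let $B_i$ have rows $w_j$, $j\in\mathcal N(i)$. Regress $w_i$ on its neighbours:

$$w_i=B_i^Tc_i+r_i,\qquad B_ir_i=0.$$

Set $c_{ij}=0$ for $j\notin\mathcal N(i)$. For $i\in I$ and $j\in J$, write $j\prec i$ if $j\notin I$ or $j<i$. For $S\subset I$, let $C_S=(c_{ij}1\{j<i\})_{i,j\in S}$, and let $R_S$ have rows $r_i$, $i\in S$. Define

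$$\Lambda_1=\max_{|S|\le D}\|C_S\|,\qquad \Lambda_2=\max_{|S|\le D}\frac{\|R_S\|}{\sqrt k},\qquad \Lambda_3=\frac1{\bar N}\max_{s\in[-1,1]^I,\ s'\in[-1,1]^J}\ \sum_{j\prec i}c_{ij}s_is_j'.$$

For arrays $v=(v_i)_{i\in I}$ with $v_i\in\mathbb R^k$, and $e=(e_i)_{i\in I}$ with $e_i\in\mathbb R^{\mathcal N(i)}$, put

$$\mathcal C(v,v')=\sum_{j<i}c_{ij}\langle v_i,v'_j\rangle,\qquad\mathcal R(e,v)=\sum_{j<i}e_{ij}\langle r_i,v_j\rangle.$$

Both sums run over neighbours $i,j\in I$. Write $|v|_\infty=\max_i\|v_i\|$. Then

$$(6.1)\qquad|\mathcal C(v,v')|\le2\Lambda_3\bar N|v|_\infty|v'|_\infty,\qquad|\mathcal R(e,v)|\le\Lambda_2\sqrt k\,\|e\|_F\|v\|_F.$$

The first bound is Grothendieck's inequality, whose real constant is less than $2$ [12]. For the second, sum first over the at most $D$ neighbours of each $j$, then use Cauchy–Schwarz. If $v$ has at most $D$ nonzero rows, we also have $|\mathcal C(v,v)|\le\Lambda_1\|v\|_F^2$.

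A *sweep* of $S\subset I$ replaces $w_i$ by $w_i+v_i$ for $i\in S$, in increasing order of $i$. We set $v_i=0$ outside $S$. When $i$ is moved, its current neighbours form a matrix $\tilde B_i$ with rows $w_j+v_j1\{j<i\}$. Suppose that $v_i=h_i+\tilde B_i^Te_i$ and $\tilde B_iv_i=-\Delta_i$. Substitute $w_i=B_i^Tc_i+r_i$ and use $B_ir_i=0$. The change in the Gaussian log-density is then exactly

$$(6.2)\qquad\ell=-\sum_i\langle w_i,v_i\rangle-\tfrac12\|v\|_F^2=\sum_i\langle c_i,\Delta_i\rangle-\sum_i\langle r_i,h_i\rangle+\mathcal C(v,v)-\mathcal R(e,v)-\tfrac12\|v\|_F^2.$$

The next lemma is the key step. It says that adaptivity cannot make the interaction terms in (6.2) large.

**LEMMA 6.3.** *For every $\theta$, algorithm and $D$, the following hold outside an event of probability $Ce^{-ck_0}$. Every matrix formed from at most $D$ of the rows $w_i$ has its singular values in $[\frac34\sqrt k,\frac54\sqrt k]$, and $\Lambda_1+\Lambda_2+\Lambda_3\le C$. The constants are absolute.*

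PROOF. The singular values of an $n\times k$ standard Gaussian matrix with $n\le k$ lie within $\sqrt n+t$ of $\sqrt k$, except with probability $2e^{-t^2/2}$ [8]. Take $t=\sqrt k/8$ and a union bound over at most $N^D$ sets of rows. This proves the first assertion. Call that event $\mathcal E$.

*Step 1: three families of sweeps.* Let $\eta=1/64$. Each sweep below is indexed by nonrandom parameters. These determine a set $S$ and a matrix $\Delta$ whose rows outside $S$ vanish, and we write $\Delta_i=(\Delta_{ij})_{j\in\mathcal N(i)}$. The vectors $u,u',\omega$ range over $1/4$-nets of unit spheres. Such a net has at most $9^n$ elements in dimension $n$, and the maximum of a bilinear form over two nets is at least half its norm.

- (I) Take $|S|\le D$ and $u,u'\in\mathbb R^S$. Put $\Delta_{ij}=\eta k\,u_iu_j'1\{j<i\}$ and $v_i=-\tilde B_i^+\Delta_i$.
- (II) Take $|S|\le D$, $u\in\mathbb R^S$ and $\omega\in\mathbb R^k$. Put $\Delta=0$ and $h_i=-\eta\sqrt k\,u_i\omega$. Let $v_i$ be the projection of $h_i$ on $\ker\tilde B_i$.
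- (III) Take $S\subset S'$ with $|S'|\le\bar N$, and signs $s\in\{\pm1\}^S$, $s'\in\{\pm1\}^{S'}$. For $i\in S$ and $j\in S'$, put $\Delta_{ij}=\eta k_0s_is_j'1\{j\notin S\text{ or }j<i\}$. Let $v_i=-\tilde B_i^+\Delta_i$.

Unspecified entries of $\Delta$ are zero, and $h_i=0$ in (I) and (III). Call a sweep *valid* if $\mathcal E$ holds and $S\subset I$. In (III), require also $S=I$ and $S'=J$.

For a valid sweep, induction on $i$ gives $\|\tilde B_i-B_i\|\le2\eta\sqrt k$. Indeed, as long as this holds, the singular values of $\tilde B_i$ are at least $\sqrt k/2$, and so

$$\|v\|_F\le2\eta\sqrt k,\quad\|e\|_F\le4\eta\quad\text{in (I), (II);}\qquad|v|_\infty\le2\eta\sqrt{k_0},\quad|e|_\infty\le4\eta/\sqrt D\quad\text{in (III).}$$

These bounds, applied to the rows already moved, give the next induction step.

*Step 2: change of variables.* We claim that each sweep satisfies

$$(6.3)\qquad\mathbb E_\theta\big[e^{\ell}\,1\{\text{valid}\}\big]\le1.$$

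For a fixed graph $G$, each step translates $w_i$ by a function of the other rows. The sweep is therefore a bijection $\Phi_G$ that preserves Lebesgue measure, and $e^{\ell}p_\theta(\mathbf x)=p_\theta(\Phi_G\mathbf x)$.

When the sweep is valid, it leaves the opened points fixed. It lowers each queried $\Gamma_{ij}$ by the nonrandom amount $(d/k)(\Delta_{ij}+\Delta_{ji})$. Run the algorithm on $\Phi_G\mathbf x$, adding this amount back to each answer. This reproduces the run on $\mathbf x$, and so recovers $G$. The images belonging to different graphs are therefore disjoint. Summing their probabilities proves (6.3).

*Step 3: self-bounding.* For large $C_0$, families (I) and (II) have at most $e^{3k}$ members each. Family (III) has at most $(7N)^{\bar N}\le e^{k_0\bar N}$ members. By (6.3) and Markov's inequality, outside probability $3e^{-k_0}$, all valid sweeps have $\ell\le4k$ in (I) and (II), and $\ell\le2k_0\bar N$ in (III).

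In each family, choose the member that maximizes the linear term of (6.2). Bound the other terms by (6.1), the sentence following it, and Step 1. This gives

$$\tfrac12\eta\Lambda_j\le4+8\eta^2(1+\Lambda_1+\Lambda_2)\quad(j=1,2),\qquad\eta\Lambda_3\le2+8\eta^2(1+\Lambda_2+\Lambda_3).$$

All three quantities are finite. Since $\eta=1/64$, the first two inequalities give $\Lambda_1+\Lambda_2\le2049$. The third then bounds $\Lambda_3$. □

We can now expand the likelihood.

**LEMMA 6.4.** *There are absolute constants $c_0,C_1$ such that the following holds for large $N$. Let $\nu\ge C_1QL^3/d$ and $\|\theta_0\|\le c_0/\sqrt L$. There exist an event $\mathcal G$ with $\mathbb P_{\theta_0}(\mathcal G^c)\le N^{-8}$, a random vector $F$, a random symmetric matrix $H$, and random variables $\ell_\vartheta$, $\vartheta\in\mathbb R^d$, such that:*

*(i) $\mathbb E_{\theta_0+\vartheta}\psi=\mathbb E_{\theta_0}[\psi e^{\ell_\vartheta}]$ for every bounded function $\psi$ of the transcript;*

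*(ii) on $\mathcal G$, we have $\|H\|\le\nu$ and, for all $\|\vartheta\|\le c_0/\sqrt L$,*

$$\big|\ell_\vartheta-\langle F,\vartheta\rangle+\tfrac12\vartheta^TH\vartheta\big|\le\nu\sqrt L\,\|\vartheta\|^3;$$

*(iii) if $\theta_0=0$, then always $|\ell_\vartheta|\le6\|\vartheta\|\|y\|\|\mathbf x\|+18\|\vartheta\|^2\|y\|^2$.*

*If point $1$ has $y_1=0$ and is opened at the start, (i) also holds conditionally on that point.*

PROOF. Fix $(G,O)$, and let $\mathcal U$ consist of the points that are opened or have degree above $D_*$. Then $|\mathcal U|\le CQL/d$. These points will not move.

Process the classes $I_D$ in decreasing order of $D$, and each class in increasing order of $i$. For $i\in I_D$, let $\tilde Z_i$ and $\tilde B_i$ contain the current vectors $z_j$ and $w_j^D$ of its neighbours. Suppose that $\|\tilde Z_i\|\le3\sqrt d$ and that the least singular value of $\tilde B_i$ is at least $\sqrt k/2$, where $k=k_D$. Then make the move

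$$z_i\mapsto z_i+y_i\vartheta,\qquad w_i^D\mapsto w_i^D+v_i,\qquad v_i=-\tilde B_i^+\Delta_i,\qquad\Delta_i=\frac kd\,y_i\tilde Z_i\vartheta.$$

Otherwise leave $i$ in place. Finally, shift $z_i$ by $y_i\vartheta$ for every isolated unopened point.

Each step translates one point by a function of the others, and preserves every queried $\Gamma_{ij}$. The composition $\Phi$ is thus a measure-preserving bijection of the set on which the algorithm produces $(G,O)$, and it preserves the transcript. Define

$$\ell_\vartheta=\log p_{\theta_0+\vartheta}(\Phi\mathbf x)-\log p_{\theta_0}(\mathbf x).$$

Changing variables proves (i). The conditional version follows because point $1$ never moves.

An unmoved point contributes $y_i\langle\vartheta,z_i-y_i\theta_0\rangle-y_i^2\|\vartheta\|^2/2$ to $\ell_\vartheta$. A moved point contributes $-\langle w_i^D,v_i\rangle-\|v_i\|^2/2$, where $\|v_i\|\le6|y_i|\|\vartheta\|\sqrt{k/d}$. This proves (iii).

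Let $\mathcal G$ be the event that Lemma 6.3 holds for all $D$, and that every matrix formed from at most $D_*$ of the rows $z_i$ has norm at most $2\sqrt d$. For large $C_0$, the singular value bound above gives $\mathbb P_{\theta_0}(\mathcal G^c)\le N^{-8}$.

Work on $\mathcal G$, and put $b=\sqrt L\|\vartheta\|\le c_0\le1/48$. Let $Z_i$ be the original value of $\tilde Z_i$. Then $\|\tilde B_i-B_i\|\le12b\sqrt k$ and $\|\tilde Z_i-Z_i\|\le\sqrt d$, so every point outside $\mathcal U$ moves. Class $I_D$ therefore contributes (6.2), with $h=0$ and $e_i=-(\tilde B_i\tilde B_i^T)^{-1}\Delta_i$.

Introduce the quantities

$$\Delta_i^0=\frac kd\,y_iZ_i\vartheta,\qquad e_i^0=-(B_iB_i^T)^{-1}\Delta_i^0,\qquad v_i^0=B_i^Te_i^0,$$

which are linear in $\vartheta$. By the order of the moves, for $j\in\mathcal N(i)$,

$$\Delta_{ij}-\Delta_{ij}^0=\frac kd\|\vartheta\|^2y_iy_j\,1\{j\in J_D\setminus\mathcal U,\ j\prec i\}.$$

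Hence $\sum_i\langle c_i,\Delta_i-\Delta_i^0\rangle$ is exactly quadratic in $\vartheta$. Its absolute value is at most $4\Lambda_3b^2\bar Nk/d$.

Next, $\|\Delta_i^0\|\le Cbk/\sqrt d$ and $\|\Delta_i-\Delta_i^0\|\le Cb^2k/\sqrt d$. The resolvent identity gives $\|(\tilde B_i\tilde B_i^T)^{-1}-(B_iB_i^T)^{-1}\|\le Cb/k$. Consequently

$$|v^0|_\infty+\sqrt k|e^0|_\infty\le Cb\sqrt{k/d},\qquad|v-v^0|_\infty+\sqrt k|e-e^0|_\infty\le Cb^2\sqrt{k/d}.$$

By (6.1), the quadratic form $\mathcal C(v^0,v^0)-\mathcal R(e^0,v^0)-\|v^0\|_F^2/2$ is at most $Cb^2\bar Nk/d$ in absolute value. It differs from the last three terms of (6.2) by at most $Cb^3\bar Nk/d$.

Finally, $\bar Nk/d\le CQL/d$, and there are at most $2L$ classes. The points of $\mathcal U$ add a linear term and a quadratic term of size at most $2L|\mathcal U|\|\vartheta\|^2$. Collecting the linear terms as $\langle F,\vartheta\rangle$ and the quadratic ones as $-\vartheta^TH\vartheta/2$ proves (ii). □

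For a unit vector $u$, apply (i) with $\psi=1$ and (ii) at $\vartheta=\pm u/\sqrt\nu$. This gives

$$(6.4)\qquad\mathbb E_{\theta_0}\big[1_{\mathcal G}\exp(|\langle F,u\rangle|/\sqrt\nu)\big]\le2e^2.$$

**LEMMA 6.5.** *For every $\delta>0$ there is $c>0$ such that the following holds for large $N$. Let $1/N\le\rho^2\le1/(dL)$, and let $\pi$ be uniform on $\{\pm\rho/\sqrt d\}^d$. If*

$$Q\le c\,\frac{d^{3/2}}{\rho^2L^3},$$

*then the laws of the transcript under $\mathbb P_0$ and $\int\mathbb P_\theta\,\pi(d\theta)$ are within $\delta$ in total variation.*

PROOF. For a small $\varepsilon>0$, take $c=\varepsilon/C_1$. Apply Lemma 6.4 with $\theta_0=0$ and $\nu=\varepsilon\sqrt d/\rho^2\le N^{3/2}$.

We first show that, for each coordinate $l$,

$$(6.5)\qquad\mathbb E_0[1_{\mathcal G}(F_l^2-H_{ll})]\ge-C.$$

Let $\lambda=N^{-2}$, and let $\ell_\pm$ correspond to $\pm\lambda$ times the $l$th basis vector. The dimension of $\mathbf x$ is at most $3dN$, so (iii) gives $\mathbb E_0e^{2\ell_\pm}\le C$. By (i) and Cauchy–Schwarz, $\mathbb E_0[1_{\mathcal G}e^{\ell_\pm}]\ge1-CN^{-4}$. On the other hand, (ii), (6.4) and Taylor's formula give

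$$\tfrac12\mathbb E_0[1_{\mathcal G}(e^{\ell_+}+e^{\ell_-})]\le1+\tfrac12\lambda^2\,\mathbb E_0[1_{\mathcal G}(F_l^2-H_{ll})]+C(\nu\sqrt L\lambda^3+\nu^2\lambda^4).$$

Comparing the two bounds and dividing by $\lambda^2$ proves (6.5).

Put $t=\rho^2/d$ and $\mathcal L=\int e^{\ell_\theta}\pi(d\theta)$. On the support of $\pi$, the remainder in (ii) is at most $\varepsilon\sqrt{dL}\,\rho\le\varepsilon$. Let $\pi'$ be the probability measure proportional to $e^{\langle F,\theta\rangle}\pi(d\theta)$. Its coordinates are independent, with means at most $t|F_l|$ in absolute value. Thus

$$\int\theta^TH\theta\,d\pi'\le t\operatorname{tr}H+2\nu t^2\|F\|^2.$$

Use Jensen's inequality under $\pi'$, and $\log\cosh x\ge x^2/2-x^4/12$. On $\mathcal G$ this gives

$$\log\mathcal L\ge\frac t2\sum_l(F_l^2-H_{ll})-\frac{t^2}{12}\sum_lF_l^4-\nu t^2\|F\|^2-\varepsilon.$$

Since $t^2d\nu^2=\varepsilon^2$, (6.4) and (6.5) yield $\mathbb E_0[1_{\mathcal G}\log\mathcal L]\ge-C(\rho^2+\varepsilon)$.

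By (i), $\mathbb E_0\mathcal L=1$ and the total variation distance is at most $\mathbb E_0(1-\mathcal L)_+$. As $(1-x)_+^2\le2(x-1-\log x)$, this is at most $N^{-8}+C(N^{-8}+\rho^2+\varepsilon)^{1/2}$. Choose $\varepsilon$ small. □

It remains to realize the Gaussian query model as a regression problem. We add hidden coordinates that make the diagonal of the kernel matrix constant. They resemble the block kernels of [4].

**LEMMA 6.6.** *Let $L^2\le d\le N$, $\tau=c_md^{-2m}/L$ and $\rho^2=\tau/2$, with $c_m>0$ small. For $\|\theta\|\in\{0,\rho\}$ and large $N$, there is a model $\mathsf M_\theta$ of order $m$, with the Gaussian kernel, such that:*

*(i) $f=\langle\theta,z\rangle/(1+\|\theta\|^2)$ and $\|f\|_2^2\ge\|\theta\|^2/2$;*

*(ii) any kernel algorithm of cost at most $Q$, where $Q\ge d$, can be simulated in the Gaussian query model with the $y_i$ iid standard normal. The simulation is randomized, does not depend on $\theta$, opens at most $QL/d$ points, and fails with probability $O(1/L)$.*

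PROOF. Draw $Y\sim N(0,1)$, and then one point $(z,(w^D)_D)$ of the Gaussian query model with $y=Y$. Marginally $z\sim N(0,I+\theta\theta^T)$. Given $z$, the variable $Y$ is normal, with mean $f$ and variance $1/(1+\|\theta\|^2)$.

Put $\varphi=(z,(\sqrt{d/k_D}\,w^D)_D)$, and condition on $\|\varphi\|^2\le8dL$. By chi-square tail bounds, the excluded event has probability at most $N^{-2}$. The conditioning does not change the law of $Y$ given $\varphi$, and (i) follows. Draw $\iota$ uniformly from $\{1,\dots,d\}$, independently, and set

$$X=\sqrt\tau\,\big(\varphi,\ \sqrt{8dL-\|\varphi\|^2}\ \mathbf e_\iota\big),$$

where $\mathbf e_\iota$ is a basis vector of $\mathbb R^d$. Then $\|X\|^2=\zeta:=8c_md^{1-2m}\le1/2$. On this sphere,

$$K(x,x')=e^{-\zeta}e^{\langle x,x'\rangle}=e^{-\zeta}\sum_\gamma\psi_\gamma(x)\psi_\gamma(x'),\qquad\psi_\gamma(x)=x^\gamma/\sqrt{\gamma!},$$

where $\gamma$ runs over multi-indices. In particular $\|f\|_{\mathcal H}^2\le e^\zeta\rho^2/\tau\le1$.

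We check the eigenvalues. Put $q=1/(2m)<1$, and rotate the $z$ block so that $\theta$ lies on an axis. Before conditioning, the coordinates of $\sqrt\tau\varphi$ are independent centred normals. Their variances $s_l^2$ satisfy

$$\sum_ls_l^{2q}\le\tau^q\Big(2d+\sum_Dk_D^{1-q}d^q\Big)\le C\tau^qd\le Cc_m^q.$$

A monomial involving two of the last $d$ coordinates vanishes. Using $(2n-1)!!\le2^nn!$, and a factor $2$ for the conditioning, we get

$$\sum_{\gamma\ne0}\|\psi_\gamma\|_2^{2q}\le2\Big\{\prod_l\frac1{1-(2s_l^2)^q}\Big(1+d\sum_{n\ge1}(\zeta^n/d)^q\Big)-1\Big\}\le\frac12$$

for small $c_m$, because $d^{1-q}\zeta^q=(8c_m)^q$. Let $\mu_j'$ be the eigenvalues of the Gram matrix of $(\psi_\gamma)_{\gamma\ne0}$ in $L^2(P)$. By concavity, $\sum_j(\mu_j')^q$ is at most the sum just bounded, so $\mu_j'\le(2j)^{-2m}$. Restoring the constant term, which has rank one, gives $\mu_j\le\mu_{j-1}'\le j^{-2m}$ for $j\ge2$. Also $\mu_1\le1$. Thus $(K,P)\in\mathcal K_m$.

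For (ii), the event that some $y_i^2>4L$ or some $\|\varphi_i\|^2>8dL$ has probability $O(1/N)$. The simulator draws the $\iota_i$ itself. It answers a diagonal query by $1$. If $\iota_i\ne\iota_j$, it answers by $\exp(-\zeta+\tau\Gamma_{ij})$. If $\iota_i=\iota_j$ and $i\neq j$, it opens both points and computes the answer.

Suppose point $i$ is still unopened and has had fewer than $d/2$ partners. Given the past and all other variables, $\iota_i$ is uniform on the values not taken by those partners. The next query involving $i$ therefore opens it with probability at most $2/d$. At most $4Q/d$ points ever have $d/2$ partners or more. The expected number of opened points is hence at most $8Q/d$. The simulator stops if it would exceed $QL/d$, which has probability at most $8/L$. □

PROOF OF THEOREM 3.2. Put $\bar Q=\min\{Q,Q_*\}$ and $d=\lceil(C_2\bar QL^2)^{2/(4m+3)}\rceil$, and take $\rho$ from Lemma 6.6. For large $C_2$ and $N$, we have

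$$L^2\le d\le\min\{N,\bar Q\},\qquad 1/N\le\rho^2\le1/(dL),\qquad\bar Q\le c\,d^{3/2}/(\rho^2L^3),$$

where $c$ is the constant of Lemma 6.5 for $\delta/2$. Also $\rho^2\ge c'L^{-3}\rho_{N,Q}^2$.

If $Q\le Q_*$, simulate the test by Lemma 6.6. If $Q>Q_*$, simulate it by opening all points, which is allowed because $Q_*L/d\ge N$. Condition on $y$ and on the random seeds, whose law does not depend on $\theta$. Lemma 6.5 shows that the power averaged over $\pi$ exceeds the rejection probability under $\mathsf M_0$ by at most $\delta/2+O(1/L)$. Some $\theta$ in the support of $\pi$ therefore gives the required alternative.

For Remark 3.2, multiply all responses by $\sqrt{1+\rho^2}$. The alternatives then have $\sigma=1$, and still have $f\in\mathcal B(K)$. The null is within $C\sqrt N\rho^2$ in total variation of the null with $\sigma=1$. □

### 6.2. *Proofs in Section 4.*

PROOF OF THEOREM 4.1. Split the sample into three nearly equal parts. From the first, build a space $V_a$ for each $K_a$ by Lemma 6.1, with $M=\lceil N/d_a\rceil$. This costs $O(N)$ in total. We have $\dim V_a\le Cd_a$. If $f\in\mathcal B(K_a)$, then $\mathrm{dist}(f,V_a)^2\le Cd_a/N$ with probability as close to one as we wish.

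Let $\widehat f_a$ be the least squares fit in $V_a$ on the $n$ points of the second part, truncated to $[-1,1]$. Ties are broken by minimal norm. Computing $\widehat f_a$ costs $O(Nd_a)$. Given $V_a$,

$$(6.6)\qquad E\|\widehat f_a-f\|_2^2\le4\,\mathrm{dist}(f,V_a)^2+8\dim V_a/(n+1).$$

Bounds of this kind are known [16], and we include the leave-one-out proof. Add an independent observation. Let $\mathsf P$ be the resulting hat matrix, with diagonal $h_i$, and let $\mathbf f=(f(X_i))_i$. If $h_i\le1/2$, the untruncated error at point $i$ of the fit that omits it is

$$\{(\mathsf P\mathbf f-\mathbf f)_i+\sigma(\mathsf P\epsilon)_i-\sigma h_i\epsilon_i\}/(1-h_i).$$

Its conditional mean square is at most $4\{(\mathsf P\mathbf f-\mathbf f)_i^2+h_i\}$. If $h_i>1/2$, the truncated squared error is at most $4\le8h_i$. Averaging over $i$ and using exchangeability gives (6.6).

The algorithm visits $a=A,A-1,\dots,1$. At stage $a$ it computes $\widehat f_a$. For each $a'<a$, it also computes the statistic $U_{a,a'}$ of Lemma 6.2. This uses the residuals $Y_i-\widehat f_a(X_i)$ at $\lceil N/\sqrt{d_{a'}}\rceil$ points of the third part, and the space $V_{a'}+\operatorname{span}(\widehat f_a)$. It costs $O(N\sqrt{d_{a'}})$. The algorithm stops and returns $\widehat f_a$ if $U_{a,a'}\le C_3d_{a'}/N$ for all $a'<a$.

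Lemma 6.2 applies with $g=f-\widehat f_a$, and there $\sqrt p/n\le Cd_{a'}/N$. Suppose $f\in\mathcal B(K_{a_*})$. By a union bound over finitely many events, with probability at least $1-\alpha$ we have:

- $\|\widehat f_{a_*}-f\|_2^2\le Cd_{a_*}/N$;
- $U_{a_*,a'}\le Cd_{a'}/N$ for all $a'<a_*$;
- $U_{a,a_*}\ge\frac12\|\widehat f_a-f\|_2^2-Cd_{a_*}/N$ for all $a>a_*$.

Choose $C_3$ large. By the second statement the algorithm stops no later than stage $a_*$, so its cost is $O(Nd_{a_*}+N\sqrt{d_1})$. By the first and third statements, its output has squared error $O(d_{a_*}/N)$. □

PROOF OF THEOREM 4.2. We use Lemma 6.6 with $N+1$ points. Let $d$ be the largest integer for which $\rho^2\ge C_4d_*/N$. Then

$$d\asymp d_*L^{-1/(2m)},\qquad\rho^2\asymp d_*/N.$$

Put $\kappa=(C_*d_*/N)^{1/2}$. For large $C_4$ and $\|\theta\|=\rho$, we have $|f(X_0)|>2\kappa$ with probability at least $0.95$ under $\mathsf M_\theta$.

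**Proof of (a).** Let $Q=cN\sqrt{d_*}/L^5$. For small $c$, this satisfies the condition of Lemma 6.5 with $\delta=0.1$. Suppose that under $\mathsf M_0$ the cost is at most $Q$ with probability at least $0.9$. Form a test that ignores the response at $X_0$, and rejects if the algorithm asks for more than $Q$ evaluations or returns $|\widehat Y|>\kappa$. It has cost at most $Q$, level at most $0.2$, and power at least $0.85$ against every $\mathsf M_\theta$ with $\|\theta\|=\rho$. This contradicts Lemmas 6.5 and 6.6.

**Proof of (b).** Let $Q=cNd_*/L^5$ and $\nu=C_1QL^3/d$. Then $\nu\rho^2/d$ is as small as we wish when $c$ is small. Suppose that in every $\mathsf M_\theta$ the cost is at most $Q$ with probability at least $0.9$. The algorithm, stopped after $Q$ evaluations, then finds the sign of $\langle\theta,z_0\rangle$ with probability at least $0.75$.

Pass to the Gaussian query model. Replacing the law $N(0,I+\theta\theta^T)$ of $z_0$ by $N(0,I)$ changes probabilities by $O(\rho^2)$. We may thus set $y_0=0$ and open point $0$ at the start.

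Let $\theta$ be uniform on the sphere of radius $\rho$, and let $\theta'$ be its reflection in $z_0^\perp$. The pairs $(\theta,z_0)$ and $(\theta',z_0)$ have the same law, and give opposite signs. So the probability of finding the sign is at most $1/2+E[\mathrm{TV}]/2$. Here TV is the total variation distance between the transcript laws under $\theta$ and $\theta'$, given point $0$.

Apply Lemma 6.4 and (6.4) conditionally on point $0$, with $\theta_0=\theta$ and $\vartheta=\theta'-\theta$. Since $(1-e^\ell)_+\le\min\{1,|\ell|\}$,

$$\mathrm{TV}\le\mathbb P_\theta(\mathcal G^c\mid\text{point }0)+C\sqrt\nu\,\|\vartheta\|+2\nu\|\vartheta\|^2.$$

As $E\|\vartheta\|^2=4\rho^2/d$, the mean of the right side is below $0.1$ for small $c$ and large $N$. The sign is therefore found with probability at most $0.55+o(1)$, a contradiction. □
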